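# Asymptotic Spectra of Optimal Transport Maps and Geometric Means of Wishart Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two independent real or complex Wishart matrices are considered, with dimension growing in proportion to the sample sizes. Their geometric mean, their Bures–Wasserstein mean and the optimal transport map between them all contain a matrix square root, which places them outside the free probability calculus for rational functions. The limiting eigenvalue distributions of all three are derived. For equal sample sizes, the density of the transport map is obtained in radicals, together with the limits of its extreme eigenvalues and its exact bias. The results answer, for two matrices, a question of Lodhia, Levin and Levina on means other than the harmonic mean. In operator norm, the error of the geometric mean lies strictly between those of the harmonic and arithmetic means. In Frobenius norm, it is strictly smaller than both.

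## I. Introduction

Covariance matrices are often compared and averaged in a non-Euclidean geometry. The affine-invariant metric leads to the geometric mean, a member of the Kubo–Ando family [1]. The Bures–Wasserstein metric leads to the Wasserstein mean and to the linear map that optimally transports one Gaussian law to another [2]. These objects are computed from sample covariance matrices, so their behavior matters when the dimension is comparable to the number of observations.

Among nonlinear means, the harmonic mean is the best understood. Its limiting spectrum was found in [3], where it was shown to be able to beat the arithmetic mean in operator norm. The analysis was extended to real data in [4]. That paper asks whether other means have similar properties, and singles out the geometric mean and other Fréchet means as lying outside known results in free probability.

For the transport map, concentration bounds with unspecified constants were proved in [5]; see also the survey [6]. High-dimensional limits of transport *costs* were obtained in [7], [8]. Those costs depend on the eigenvalues of a product of two independent matrices, which do not determine the eigenvalues of the map. To our knowledge, the limiting spectrum was not known for the map, the Wasserstein mean or the geometric mean.

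In this paper we determine all three. The main step is a change of variables from the pair $(A,B)$ to the pair $(T,M)$, where $T$ is the transport map and $M=T^{1/2}AT^{1/2}$. The spectrum of $M$ is known from the S-transform, because $M^2$ is similar to $AB$. The interaction between $T$ and $M$ turns out to be linear in $M$, and this lets us recover the unknown spectrum from the known one.

The integration by parts that we use is the standard loop equation of matrix models with an external field [9]. The resulting moment formula has the form of Matytsin's conserved quantities [10]. The Jacobian and the cubic equation that appear are relatives of those of the Bures ensemble [11], [12]. The Kubo–Ando means are simpler and follow from the independence property of Olkin and Rubin [13].

Section II defines the model. Sections III and IV state the results for the transport map and for the means. Section V applies them to estimation, and Section VI concludes. The theorems are proved in the appendices.

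## II. System Model

*Notation:* The Cauchy transform of a law $\mu$ is $G_\mu(z)=\int (z-\lambda)^{-1}d\mu(\lambda)$. Free multiplicative convolution is written $\boxtimes$. The free Poisson law of rate $\alpha$ is $\pi_\alpha$. The open right half-plane is $\Pi$. Logarithms are principal.

A sequence of Hermitian random matrices has *asymptotic spectrum* $\mu$ if, almost surely, its empirical eigenvalue distribution converges to $\mu$ and its extreme eigenvalues converge to the ends of the support of $\mu$.

### A. Sample covariance matrices

Let $X_1,X_2$ be independent $p\times n_1$ and $p\times n_2$ matrices with i.i.d. standard Gaussian entries, real ($\beta=1$) or complex ($\beta=2$). Assume that $n_i/p\to\alpha_i\in(1,\infty)$ as $p\to\infty$. Put
$$A=X_1X_1^H/p,\qquad B=X_2X_2^H/p .$$
The sample covariance matrices are $\hat A=(p/n_1)A$ and $\hat B=(p/n_2)B$.

### B. Transport map and means

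The unique positive solution of $TAT=B$ is
$$T=A^{-1/2}(A^{1/2}BA^{1/2})^{1/2}A^{-1/2}.$$
The optimal transport map from $\mathcal N(0,\hat A)$ to $\mathcal N(0,\hat B)$ is $\hat T=\sqrt{n_1/n_2}\;T$.

The Wasserstein mean of $\hat A,\hat B$ with weights $1-s,s$ is $((1-s)I+s\hat T)\hat A((1-s)I+s\hat T)$ [2]. For weights proportional to $\sqrt{n_1},\sqrt{n_2}$, it equals $p(\sqrt{n_1}+\sqrt{n_2})^{-2}C$, where
$$C=(I+T)A(I+T).$$
When $n_1=n_2$, this is the ordinary Fréchet mean for the Bures–Wasserstein metric.

For a continuous $f:(0,\infty)\to(0,\infty)$, put
$$A\,\sigma_f B=A^{1/2}f(A^{-1/2}BA^{-1/2})A^{1/2}.$$
This includes every Kubo–Ando mean. The geometric mean has $f(x)=\sqrt x$.

### C. An auxiliary function

Let $\rho$ be the law of $\sqrt\xi$, where $\xi$ has law $\pi_{\alpha_1}\boxtimes\pi_{\alpha_2}$. It is given by the cubic equation (10) in Appendix A. Let $\Lambda\subset(0,\infty)$ be the convex hull of its support, and let $\mathcal C\subset\Pi$ be a positively oriented circle surrounding $\Lambda$. Define
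$$W(x)=\int\frac{d\rho(y)}{x-y},\qquad R(x)=\int\frac{d\rho(y)}{x+y},$$
$$\Phi(x)=\frac{\alpha_1+\alpha_2-2}{x}+2R(x),\qquad Y(x)=\Phi(x)+W(x). \tag{1}$$
The function $\Phi$ is holomorphic on $\Pi$, and $Y$ is holomorphic on $\Pi\setminus\Lambda$.

## III. Asymptotic Spectrum of the Transport Map

For large $|w|$, let
$$L_j(w)=-\frac1{2\pi i}\oint_{\mathcal C}\log\Big(1-\frac{Y(x)}w\Big)\frac{dx}{x^j},\qquad j=0,1.$$

**Theorem 1.** *The matrix $T$ has an asymptotic spectrum $\mu_T$, compactly supported in $(0,\infty)$ and the same for $\beta=1,2$. For large $|z|$ and $w=z+1/z$,*
$$2zG_{\mu_T}(z)=1+\Big(z-\frac1z\Big)L_0(w)+(\alpha_2-\alpha_1)\big(e^{L_1(w)}-1\big). \tag{2}$$
*Moreover, for every integer $j\ge0$,*
$$\int\Big(\lambda+\frac1\lambda\Big)^jd\mu_T(\lambda)=\frac1{2\pi i\,(j+1)}\oint_{\mathcal C}Y(x)^{j+1}dx. \tag{3}$$

The proof is in Appendix B. The right side of (2) involves only the known law $\rho$, so it gives every moment of $\mu_T$ with no fixed-point equation to solve. For equal sample sizes the transform can be inverted.

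**Theorem 2.** *Let $\alpha_1=\alpha_2=\alpha$, and put*
$$k=1-\frac1\alpha,\qquad \theta=\sqrt{1-\sqrt k},\qquad \lambda_\pm=\frac{1\pm\theta}{1\mp\theta}.$$
*Then $\mu_T$ has support $[\lambda_-,\lambda_+]$ and density*
$$\frac{d\mu_T}{d\lambda}=\frac{\alpha\,|\lambda^2-1|}{2\pi\lambda^2\,q}\sqrt{\frac{1-kq}{q-1}}, \tag{4}$$
*where $q=q(\lambda)$ is the positive root of*
$$kq^2+(3-k)q+1=\frac{(1+\lambda)^4}{4\lambda^2}.$$
*The extreme eigenvalues of $T$ converge almost surely to $\lambda_\pm$, and*
$$\int\lambda\,d\mu_T(\lambda)=\frac{2}{1+\sqrt k}. \tag{5}$$

The proof is in Appendix C. The singularity of (4) at $\lambda=1$ is removable.

## IV. Asymptotic Spectra of the Means

The function $Y$ also determines the Wasserstein mean. For large $|\zeta|$, let
$$\Psi(\zeta)=-\frac1{2\pi i}\oint_{\mathcal C}\log\Big(1-\frac{x\,(Y(x)+2)}{\zeta}\Big)\frac{dx}x .$$

**Theorem 3.** *The matrix $C$ has an asymptotic spectrum $\mu_C$, the same for $\beta=1,2$. For large $|z|$, its Cauchy transform $G=G_{\mu_C}(z)$ satisfies*
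$$G=1-\exp\{-\Psi(z(1-G))\}. \tag{6}$$
*This equation has exactly one solution that is holomorphic and zero at $z=\infty$.*

For the Kubo–Ando means, put $N=\alpha_1+\alpha_2$. Let $\omega$ be the Wachter law [14], with density
$$\frac{N\sqrt{(y_+-y)(y-y_-)}}{2\pi y(1-y)}\ \text{ on }[y_-,y_+],\qquad y_\pm=\frac{\big(\sqrt{\alpha_1(N-1)}\pm\sqrt{\alpha_2}\big)^2}{N^2}.$$

**Theorem 4.** *Let $h(y)=y\,f((1-y)/y)$. Then $A\,\sigma_fB$ has asymptotic spectrum $\pi_N\boxtimes h_*\omega$, where $h_*\omega$ is the image of $\omega$ under $h$. Its Cauchy transform satisfies*
$$G=\int\frac{d\omega(y)}{z-h(y)\,(N-1+zG)}. \tag{7}$$
*For the geometric mean, $h(y)=\sqrt{y(1-y)}$.*

Theorems 3 and 4 are proved in Appendix D.

## V. Application to Estimation Scenarios

In this section $n_1=n_2=n$ and $n/p\to\alpha$.

### A. Plug-in estimation of the transport map

The true map is the identity and its plug-in estimate is $T$. Since $\lambda_-=1/\lambda_+$, Theorem 2 gives, almost surely,
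$$\|T-I\|\to\frac{2\theta}{1-\theta},\qquad \frac1p\operatorname{tr}T\to\frac2{1+\sqrt{1-1/\alpha}}.$$
The estimate is therefore biased towards expansion, by a factor that increases to $2$ as $\alpha\downarrow1$. The table evaluates these formulas.

| $p/n$ | $\lambda_-$ | $\lambda_+$ | mean eigenvalue |
|---|---|---|---|
| $1/4$ | 0.464 | 2.155 | 1.072 |
| $1/2$ | 0.298 | 3.359 | 1.172 |
| $3/4$ | 0.172 | 5.828 | 1.333 |

### B. Covariance estimation in operator norm

Put $\gamma=1/(2\alpha)$, $\varepsilon=\gamma(1-\gamma)$ and $r_0=2\sqrt\varepsilon$. In the variable $r=2y-1$, the law $\omega$ has density
$$\frac{\sqrt{r_0^2-r^2}}{2\pi\gamma(1-r^2)},\qquad |r|\le r_0. \tag{8}$$

Take a symmetric Kubo–Ando mean, and let $\eta(r)$ be its value on the scalars $1+r$ and $1-r$. Every such mean lies between the harmonic and arithmetic means in the positive semidefinite order [1]. In particular, $1-r^2\le\eta\le1$.

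By Theorem 4, the mean of $\hat A,\hat B$ has the limit law of a sample covariance matrix with aspect ratio $\gamma$ and population law $\eta_*\omega$. By [15], its upper edge is
$$e(\eta)=\min_{s>1}\ s\Big(1+\gamma\int\frac{\eta}{s-\eta}\,d\omega\Big).$$
The minimum is attained, because $\eta\ge1-r^2$ makes the integral diverge as $s\downarrow1$. The integrand is strictly increasing in $\eta$. Hence $e(\eta)$ strictly increases when $\eta$ is increased on a set of positive measure.

The harmonic mean has edges $1\pm r_0$ [3], [4]. Every symmetric mean therefore has lower edge at least $1-r_0$ and upper edge at least $1+r_0$. Its operator-norm distance to $I$ thus converges to $e(\eta)-1$.

The function $\eta$ is real analytic. So for every symmetric mean other than the harmonic and arithmetic ones, including the geometric mean,
$$2\sqrt{\gamma(1-\gamma)}\ <\ e(\eta)-1\ <\ \gamma+2\sqrt\gamma .$$
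The two bounds are the errors of the harmonic and arithmetic means.

### C. Covariance estimation in Frobenius norm

For both the arithmetic and the harmonic mean, the error $p^{-1}\|\cdot-I\|_F^2$ tends to $\gamma$ [4]. We show that the geometric mean does strictly better for every $\alpha>1$.

Here $\eta=\sqrt{1-r^2}$. Let $\bar\eta=\int\eta\,d\omega$, and let $c_j$ be the Catalan numbers. From (8), expanding $(1-r^2)^{-1/2}$ in powers of $r$,
$$\int\eta^2d\omega=1-\gamma,\qquad \bar\eta=(1-\gamma)\sum_{j\ge0}c_j\binom{2j}{j}\Big(\frac\varepsilon4\Big)^j .$$
By Theorem 4, the first two moments of the limit law are $\bar\eta$ and $1-\gamma+\gamma\bar\eta^2$. The limiting error is therefore
$$\gamma+\big[\gamma\bar\eta^2-2\bar\eta+2(1-\gamma)\big]. \tag{9}$$

As a quadratic in $\bar\eta$, the bracket has one root larger than $1$. Its other root is
$$\frac{2(1-\gamma)}{1+\sqrt{1-2\varepsilon}}=(1-\gamma)\sum_{j\ge0}c_j\Big(\frac\varepsilon2\Big)^j .$$
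We have $\binom{2j}j\ge2^j$, strictly for $j\ge2$, and also $\bar\eta\le1$. So $\bar\eta$ lies strictly between the two roots, and (9) is less than $\gamma$.

## VI. Conclusion

We obtained the limiting spectra of the transport map, the Wasserstein mean and all Kubo–Ando means of two Wishart matrices. For equal sample sizes the transport map has an algebraic density. The geometric mean improves on the arithmetic mean in both operator and Frobenius norm.

Three cases are not settled here: Fréchet means of three or more matrices, Wasserstein means with other weights, and the transport map and Wasserstein mean for non-isotropic populations.

## Appendix A. Transforms and Lemmas

### A. Transforms

For a compactly supported law $\mu$ on $(0,\infty)$, let
$$\Upsilon_\mu(s)=\int\frac{s\lambda}{1-s\lambda}d\mu(\lambda),\qquad S_\mu(\psi)=\frac{1+\psi}{\psi}\,\Upsilon_\mu^{-1}(\psi).$$
Then $S_{\mu\boxtimes\nu}=S_\mu S_\nu$ [16] and $S_{\pi_\alpha}(\psi)=1/(\alpha+\psi)$. As for any product of Gaussian factors [17], this gives a polynomial equation. The function $\psi(x)=\int y^2(x^2-y^2)^{-1}d\rho(y)$ satisfies
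$$x^2\psi=(1+\psi)(\alpha_1+\psi)(\alpha_2+\psi),\qquad W+R=\frac{2(1+\psi)}x . \tag{10}$$
These identities hold for large $|x|$, and hence for all nonzero $x\notin\pm\Lambda$.

### B. Lemmas

Lemma 1 collects known results. Lemmas 2–4 are proved below.

**Lemma 1** ([18], [19], [20]). *There are free elements $a,b$, with laws $\pi_{\alpha_1},\pi_{\alpha_2}$, in a $C^*$-algebra with a faithful tracial state $\tau$, such that almost surely, for every noncommutative polynomial $P$,*
$$p^{-1}\operatorname{tr}P(A,B)\to\tau(P(a,b)),\qquad \|P(A,B)\|\to\|P(a,b)\|.$$
*Each fixed moment of $\|A^{\pm1}\|$ and $\|B^{\pm1}\|$ is bounded for large $p$.*

The convergence is strong asymptotic freeness for GUE [18] or GOE [19] matrices and deterministic projections, applied to off-diagonal blocks. The moment bounds follow from the tail estimates for extreme singular values of Gaussian matrices in [20].

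The spectra of $a$ and $b$ avoid zero. By polynomial approximation, the convergence extends to expressions that also contain continuous functions of positive invertible subexpressions. Since $\tau$ is faithful, the spectrum of a self-adjoint element is the support of its law. Thus all the asymptotic spectra in Theorems 1–4 exist and do not depend on $\beta$. It remains to identify them.

Put $M=T^{1/2}AT^{1/2}$, with eigenvalues $m_1,\dots,m_p$, and put $U=T+T^{-1}$. Then
$$A=T^{-1/2}MT^{-1/2},\qquad B=T^{1/2}MT^{1/2}. \tag{11}$$
Let $t,m,u$ be the limits of $T,M,U$, and put $v=t-t^{-1}$. By (11), $M^2$ is similar to $AB$, so $m$ has law $\rho$.

Write $d^*X=(\det X)^{-\beta(p-1)/2-1}dX$ for the measure on positive definite matrices that is invariant under $X\mapsto gXg^H$.

**Lemma 2.** *With respect to $d^*T\,d^*M$, the pair $(T,M)$ has density proportional to*
$$(\det T)^{\frac\beta2(n_2-n_1)}(\det M)^{\frac\beta2(n_1+n_2-p+1)}\prod_{i<j}(m_i+m_j)^\beta\ e^{-\frac{\beta p}2\operatorname{tr}MU}.$$

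**Lemma 3.** *Let $F=g_0\,m\,g_1\cdots m\,g_l$, where the $g_i$ are Laurent polynomials in $t$. Then*
$$\tau\big(F\,(u-\Phi(m))\big)=\sum_{F=F_1mF_2}\tau(F_1)\,\tau(F_2), \tag{12}$$
*where the sum runs over the $l$ displayed occurrences of $m$. Moreover, for every continuous function $h$ on $\Lambda$,*
$$\tau(h(m)\,v)=(\alpha_2-\alpha_1)\,\tau(h(m)\,m^{-1}). \tag{13}$$

For functions holomorphic on $\Pi\setminus\Lambda$, write $f_1\equiv f_2$ when $f_1-f_2$ extends holomorphically to $\Pi$. For example, $Y\equiv W$.

**Lemma 4.** *Let $\varphi$ be holomorphic on $(\mathbb C\cup\{\infty\})\setminus\Lambda$, and let $Z$ be holomorphic on $\Pi\setminus\Lambda$. Assume that $|\varphi-1|<1$ and $|Z|<1$ on $\mathcal C$, and that $(1-Z)\varphi\equiv0$. Then $\varphi$ has no zero on or outside $\mathcal C$, the extension of $(1-Z)\varphi$ has no zero on or inside $\mathcal C$, and*
$$\lim_{x\to\infty}x\big(\log\varphi(x)-\log\varphi(\infty)\big)=-\frac1{2\pi i}\oint_{\mathcal C}\log(1-Z)\,dx, \tag{14}$$
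$$\log\varphi(\infty)-\log\varphi(0)=-\frac1{2\pi i}\oint_{\mathcal C}\log(1-Z)\,\frac{dx}x. \tag{15}$$

### C. Proofs of Lemmas

**Proof of Lemma 2.** The law of $(A,B)$ is proportional to
$$(\det A)^{\beta n_1/2}(\det B)^{\beta n_2/2}e^{-\frac{\beta p}2\operatorname{tr}(A+B)}\,d^*A\,d^*B .$$

Fix $A$ and let $D=A^{1/2}TA^{1/2}$. This matrix has eigenvalues $m_i$, and $D^2=A^{1/2}BA^{1/2}$. The derivative $E\mapsto DE+ED$ of the squaring map has determinant $\prod_i2m_i\prod_{i<j}(m_i+m_j)^\beta$. By invariance of $d^*$,
$$d^*B=2^p(\det M)^{-\beta(p-1)/2}\prod_{i<j}(m_i+m_j)^\beta\ d^*T .$$

Next fix $T$, so that $d^*A=d^*M$. By (11),
$$\det A=\frac{\det M}{\det T},\qquad \det B=\det M\det T,\qquad \operatorname{tr}(A+B)=\operatorname{tr}MU.$$
Substitution gives the stated density. ∎

**Proof of Lemma 3.** Given $T$, the matrix $M$ has Lebesgue density proportional to $e^{-V}$ on the positive cone, where
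$$V=\frac{\beta p}2\operatorname{tr}MU-\nu_p\log\det M-\beta\sum_{i<j}\log(m_i+m_j),\qquad \nu_p=\frac\beta2(n_1+n_2-2p+2)-1 .$$
The product $\prod_{i<j}(m_i+m_j)$ is a polynomial in the entries of $M$, and $\nu_p>1$ for large $p$. So the density, extended by zero, is $C^1$ and decays exponentially. Integration by parts has no boundary term. The gradient is
$$\nabla V=\frac{\beta p}2U-\Big(\nu_p-\frac\beta2\Big)M^{-1}-\beta\sum_{j=1}^p(M+m_jI)^{-1}.$$

Let $(E_i)$ be an orthonormal basis of the real symmetric or Hermitian matrices. For every matrix $K$,
$$\sum_iE_iKE_i=\frac\beta2(\operatorname{tr}K)I+\Big(1-\frac\beta2\Big)K^{\mathsf T}.$$
Evaluate $F$ at $(T,M)$, integrate $\sum_i\partial_{E_i}\big(\operatorname{tr}(E_iF)e^{-V}\big)$ over $M$, and average over $T$. This gives
$$\mathbb E\operatorname{tr}(F\,\nabla V)=\mathbb E\sum_{F=F_1MF_2}\Big[\frac\beta2\operatorname{tr}F_1\operatorname{tr}F_2+\Big(1-\frac\beta2\Big)\operatorname{tr}(F_1^{\mathsf T}F_2)\Big].$$

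Divide by $\beta p^2/2$. Every term is then bounded by a fixed polynomial in $\|A^{\pm1}\|$ and $\|B^{\pm1}\|$, so it is uniformly integrable by Lemma 1. The transposed term has expectation $O(1/p)$, and $2\nu_p/(\beta p)\to\alpha_1+\alpha_2-2$. Approximating $1/(x+y)$ uniformly by polynomials near $\Lambda^2$ shows that
$$p^{-2}\sum_j\operatorname{tr}\big(F(M+m_jI)^{-1}\big)\to\tau(F\,R(m))$$
almost surely. Passing to the limit gives (12).

For (13), fix $M$ and put $\Theta=M^j$ with $j\ge0$. In the integral over $T$ of the density in Lemma 2, substitute $T\mapsto e^{s\Theta}Te^{s\Theta}$. This preserves $d^*T$. We may differentiate at $s=0$, since the integrand decays exponentially in $\operatorname{tr}(T+T^{-1})$. The result is
$$p\,\mathbb E\big[\operatorname{tr}M^{j+1}(T-T^{-1})\mid M\big]=(n_2-n_1)\operatorname{tr}M^j .$$
Average over $M$, divide by $p^2$ and pass to the limit. This gives (13) for $h(x)=x^{j+1}$. These functions span a dense subspace of $C(\Lambda)$, because $0\notin\Lambda$. ∎

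**Proof of Lemma 4.** By the maximum principle, $|\varphi-1|<1$ outside $\mathcal C$. So $\log\varphi$ is holomorphic there, including at $0$ and $\infty$.

Let $E$ be the extension of $(1-Z)\varphi$. On $\mathcal C$, both factors take values in $\Pi$, so $E$ has winding number zero. Hence $E$ has no zero in the closed disc bounded by $\mathcal C$. It has a holomorphic logarithm there, which can be chosen equal to $\log(1-Z)+\log\varphi$ on $\mathcal C$. By Cauchy's theorem,
$$\oint_{\mathcal C}x^{-j}\log\varphi\,dx=-\oint_{\mathcal C}x^{-j}\log(1-Z)\,dx,\qquad j=0,1 .$$
Evaluating the left side by residues outside $\mathcal C$ gives (14) and (15). ∎

## Appendix B. Proof of Theorem 1

The proof has three steps.

1. Write Lemma 3 in terms of resolvents.
2. Obtain the law of $u=t+t^{-1}$.
3. Separate $t$ from $t^{-1}$.

**First step: resolvent form.** For a continuous function $g$ of $t$, put $H_g(x)=\tau((x-m)^{-1}g)$. Expand in powers of $1/x$ and approximate $g$ by polynomials. Then (12) applies to $F=(x-m)^{-1}g$ and gives
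$$H_{gu}(x)-\tau\big(\Phi(m)(x-m)^{-1}g\big)=W(x)H_g(x).$$
This holds for large $|x|$, and hence for all $x\notin\Lambda$. The difference quotient $(\Phi(x)-\Phi(m))(x-m)^{-1}$ is holomorphic in $x\in\Pi$. Therefore
$$H_{gu}\equiv Y H_g. \tag{16}$$

**Second step: the law of $u$.** Take $g=(w-u)^{-1}$ with $|w|$ large, and put $\varphi=1+H_g$. Since $gu=wg-1$, (16) gives $(w-Y)H_g\equiv W\equiv Y$. Thus
$$(1-Y/w)\,\varphi\equiv0 .$$
For large $|w|$, Lemma 4 applies with $Z=Y/w$. At infinity, $\varphi(x)=1+\tau(g)/x+O(x^{-2})$. So (14) and (15) give
$$\tau\big((w-u)^{-1}\big)=L_0(w),\qquad \varphi(0)=e^{-L_1(w)}. \tag{17}$$
Expanding the first identity in powers of $1/w$ proves (3).

**Third step: the law of $t$.** Put $\delta=\alpha_2-\alpha_1$ and $\tilde g=v(w-u)^{-1}$. Since $\tilde gu=w\tilde g-v$, (16) gives $(w-Y)H_{\tilde g}\equiv H_v$. By (13),
$$xH_v(x)=\delta\big(W(x)+\tau(m^{-1})\big)\equiv\delta Y(x).$$
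Consequently,
$$(1-Y/w)\,(xH_{\tilde g}+\delta)\equiv0 .$$

Consider the quotient $(xH_{\tilde g}+\delta)/\varphi$. By Lemma 4, it is holomorphic on and outside $\mathcal C$, including at infinity. Multiplying its numerator and denominator by $1-Y/w$ shows, again by Lemma 4, that it extends holomorphically inside $\mathcal C$. It is therefore constant.

Comparing its values at $\infty$ and $0$ gives $\tau(\tilde g)+\delta=\delta/\varphi(0)$, that is,
$$\tau\big(v(w-u)^{-1}\big)=\delta\big(e^{L_1(w)}-1\big). \tag{18}$$
Finally, for $w=z+1/z$,
$$\frac{z+t}{z-t}=\frac{z-z^{-1}+v}{w-u}.$$
Applying $\tau$ and using (17) and (18) proves (2). ∎

## Appendix C. Proof of Theorem 2

The proof has three steps.

1. Express $Y$ through two roots of a cubic.
2. Parametrize these roots by their product.
3. Collapse the contour in (3) onto a real interval.

**First step: two roots of a cubic.** Put
$$\sigma_0(x)=\frac{\alpha+\psi(x)}x=\frac{\alpha-1}x+\frac{W(x)+R(x)}2 .$$
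With $\alpha_1=\alpha_2=\alpha$, (10) reads $\psi=(1+\psi)\sigma_0^2$. Substituting $\psi=x\sigma_0-\alpha$ shows that $\sigma_0$ is a root of
$$\sigma^3-\frac{\alpha k}x\sigma^2-\sigma+\frac\alpha x=0. \tag{19}$$

Zero is never a root. A number $\sigma=iy$, with $y\ne0$ real, is a root exactly when
$$x=-i\alpha\,\frac{1+ky^2}{y(1+y^2)}. \tag{20}$$
So there is no imaginary root for $x\in\Pi$. For large positive $x$, the roots are asymptotic to $1$, $-1$ and $\alpha/x$. Hence, for every $x\in\Pi$, exactly one root $\sigma_-(x)$ has negative real part, counting multiplicity. Also $\operatorname{Re}\sigma_0>0$ on the connected set $\Omega=\Pi\setminus\Lambda$.

Now let $x\neq0$ be imaginary. The fraction in (20) is odd in $y$ and decreases from $\infty$ to $0$ on $(0,\infty)$, with nonzero derivative. So there is exactly one imaginary root, and it is simple. It equals $\sigma_0(x)$, since $\psi(x)$ is real. The root set is invariant under $\sigma\mapsto-\bar\sigma$, so each open half-plane contains one root. Thus $\sigma_-$ is holomorphic near $\overline\Pi\setminus\{0\}$.

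Replacing $x$ by $-x$ negates the roots. For imaginary $x$, the three roots are therefore $\sigma_0(x)$, $\sigma_-(x)$ and $-\sigma_-(-x)$. Their sum is $(\alpha-1)/x$. Since $W(x)=-R(-x)$, this says that
$$E(x)=\sigma_-(x)+\tfrac12R(x)$$
satisfies $E(x)=E(-x)$ on the imaginary axis. So $E$ extends to an even holomorphic function on $\mathbb C\setminus\{0\}$.

Within $\overline\Pi$, we have $\sigma_-\to-1/\sqrt k$ as $x\to0$ and $\sigma_-\to-1$ as $x\to\infty$. By Liouville's theorem, $E=-1$. From (1), $Y=2\sigma_0+R$, so
$$Y=2(\sigma_0-\sigma_-)-2\qquad\text{on }\Omega. \tag{21}$$

**Second step: parametrization.** On $\Omega$, let $q=-\sigma_0\sigma_-$ and $e=\sigma_0+\sigma_-$, and let $\sigma_1$ be the third root. Vieta's relations for (19) are
$$\sigma_1+e=\frac{\alpha k}x,\qquad \sigma_1e=q-1,\qquad \sigma_1q=\frac\alpha x .$$
They give $e=-\sigma_1(1-kq)$ and $\sigma_1^2(1-kq)=1-q$. Hence
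$$x^2q^2(1-q)=\alpha^2(1-kq),\qquad (\sigma_0-\sigma_-)^2=e^2+4q=Q(q), \tag{22}$$
where $Q(q)=kq^2+(3-k)q+1$. Both roots of $Q$ are negative, since its coefficients and its discriminant $(1-k)(9-k)$ are positive.

For $x\in\Omega$ we have $x^2\notin(-\infty,0]$. So (22) excludes $q=0$ and $q\in[1,1/k]$. A negative $q$ would force $x$ to be real. But then $\sigma_0>0>\sigma_-$, which gives $q>0$. Therefore $q$ maps $\Omega$ into
$$\mathcal D=\mathbb C\setminus\big((-\infty,0]\cup[1,1/k]\big).$$

On $\mathcal D$, define the single-valued holomorphic functions
$$\hat x(q)=\frac\alpha q\sqrt{\frac{1-kq}{1-q}},\qquad \hat u(q)=2\sqrt{Q(q)}-2,$$
with both square roots positive on $(0,1)$. For large positive $x$ we have $q(x)\in(0,1)$, and (21) and (22) give
$$x=\hat x(q(x)),\qquad Y(x)=\hat u(q(x)).$$
By analytic continuation, these identities hold on $\Omega$. In particular $q$ is injective, so $q(\mathcal C)$ is a Jordan curve in $\mathcal D$.

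**Third step: collapsing the contour.** Integrating (3) by parts gives
$$\tau(u^j)=-\frac1{2\pi i}\oint_{q(\mathcal C)}\hat x\,\hat u^{\,j}\,d\hat u .$$
The curve $q(\mathcal C)$ is homologous in $\mathcal D$ to $0$ or $\pm1$ times a loop around $[1,1/k]$. Across this interval, $\hat u$ is holomorphic. The function $\hat x$ has opposite imaginary boundary values there, with an integrable singularity at $q=1$. Thus
$$\tau(u^j)=\kappa\int_1^{1/k}\hat u(q)^j\,\frac{\alpha}{\pi q}\sqrt{\frac{1-kq}{q-1}}\ \hat u'(q)\,dq, \tag{23}$$
where $\kappa\in\{0,\pm1\}$ does not depend on $j$. Taking $j=0$ forces $\kappa=1$, since $\hat u'>0$.

A compactly supported law is determined by its moments. So $u$ has density
$$\frac\alpha{\pi q}\sqrt{\frac{1-kq}{q-1}}$$
at the point $\hat u(q)$, and its support is $[2,\,4/\sqrt k-2]$.

Exchanging $a$ and $b$ preserves their joint law and replaces $t$ by $t^{-1}$. So $\mu_T$ is invariant under inversion. Its density at $\lambda$ is therefore $\frac12|1-\lambda^{-2}|$ times the density of $u$ at $\lambda+1/\lambda$. This is (4). The equation $\lambda+1/\lambda=4/\sqrt k-2$ has the solutions $\lambda_\pm$.

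For the mean, use $\tau(t)=\tau(u)/2$ and $\sqrt Q\,\hat u'=Q'$ in (23):
$$\tau(t)+1=\frac\alpha\pi\int_1^{1/k}\sqrt{\frac{1-kq}{q-1}}\,\Big(\frac{3-k}q+2k\Big)dq=\alpha\Big[(3-k)(1-\sqrt k)+\sqrt k\,(1-k)\Big].$$
Since $\alpha=1/(1-k)$, the right side is $(3+\sqrt k)/(1+\sqrt k)$. This proves (5). ∎

## Appendix D. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** By (11),
$$C=(T^{1/2}+T^{-1/2})\,M\,(T^{1/2}+T^{-1/2}).$$
So $\mu_C$ has the moments of $ms$, where $s=u+2$. For large $|z|$, put
$$r=(x-m)^{-1},\qquad P=(z-ms)^{-1},\qquad G=\tau(P),\qquad H(x)=\tau(rP).$$

Apply (12) to $F=rPm$, by expanding in powers of $1/x$ and $1/z$, and continue the identity analytically to $x\notin\Lambda$. The left side of (12) is
$$\tau(rPms)-\tau\big(m(\Phi(m)+2)\,rP\big)\equiv zH-W-x(\Phi(x)+2)H .$$
On the right side, the occurrences of $m$ in $r$, in $P$ and in the last factor contribute, in that order,
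$$\tau(r)\tau(rPm)+\tau(rP)\tau(sPm)+\tau(rP)=W(xH-G)+H(zG-1)+H .$$

With $\zeta=z(1-G)$, equating the two sides gives
$$\big(\zeta-x(Y+2)\big)H\equiv(1-G)W .$$
Put $\varphi=1+xH/(1-G)$ and $Z=x(Y+2)/\zeta$. Since $W\equiv Y$, we obtain $(1-Z)\varphi\equiv0$.

For large $|z|$, both $\varphi-1$ and $Z$ are small on $\mathcal C$, so Lemma 4 applies. We have $\varphi(0)=1$ and $\varphi(\infty)=1/(1-G)$. Then (15) gives $-\log(1-G)=\Psi(\zeta)$, which is (6).

Finally, $\Psi$ is holomorphic and zero at infinity. Uniqueness follows from the implicit function theorem in the variables $(1/z,G)$ at $(0,0)$. ∎

**Proof of Theorem 4.** Put $S=A+B$ and $J=S^{-1/2}AS^{-1/2}$. These matrices are independent [13]. Indeed, for $X=[X_1\ X_2]$, the polar factor $V=(XX^H)^{-1/2}X$ is independent of $XX^H=pS$, and $J=V\operatorname{diag}(I_{n_1},0)V^H$. The eigenvalue distribution of $J$ converges to $\omega$ [14].

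The identity $A\,\sigma_fB=A\,f(A^{-1}B)$ shows that
$$(gAg^H)\,\sigma_f\,(gBg^H)=g\,(A\,\sigma_fB)\,g^H$$
for every invertible $g$. Since $J$ and $I-J$ commute,
$$A\,\sigma_fB=S^{1/2}\big(J\,\sigma_f(I-J)\big)S^{1/2}=S^{1/2}h(J)S^{1/2}.$$

The matrix $S$ is Wishart with limit law $\pi_N$, and it is independent of $h(J)$. The two are therefore asymptotically free, and the limit law is $\pi_N\boxtimes h_*\omega$.

With $\chi=zG-1$, multiplicativity of the S-transform gives $\chi=\Upsilon_{h_*\omega}((N+\chi)/z)$. This is (7). ∎
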